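# Toric mirror symmetry without the simplicial hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shende attached to a Cox presentation $Y=[(\mathbb A^n\setminus Z)/G]$ a family of conic Lagrangians $\Lambda_\gamma$ over a real torus of dimension $\dim Y$. He proved that each is mirror to $Y$ when the fan is simplicial. We compute the sheaf category of $\Lambda_\gamma$ for every fan and every $\gamma$, over any commutative ring. It is an explicit window in $\mathrm{QCoh}(Y)$, and also the derived category of an explicit sheaf of algebras on the toric variety. We prove a converse to Shende's theorem and identify the mirror of passing to the good moduli space. We also extend Kuwagaki's coherent-constructible correspondence to parabolic sheaves with arbitrary finite systems of real weights, in any characteristic.

## 1. Results

### Setting

Let $k$ be a nonzero commutative ring. Categories of sheaves are unbounded derived $\infty$-categories and $\mathrm{Hom}$ is derived, except that $\mathrm{coh}$ denotes an abelian category.

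Let $N$ be a lattice of rank $d$ with dual $M$. Put $V=M_{\mathbb R}$ and let $p:V\to T=V/M$ be the projection. Fix $v_1,\dots,v_n\in N$ spanning $N_{\mathbb R}$. They embed $M$ in $\mathbb Z^n$. The ring $S=k[z_1,\dots,z_n]$ is graded by $\mathbb Z^n/M$, the character group of a subgroup $G\subset\mathbb G_m^n$.

For $I\subset\{1,\dots,n\}$ write $S_I=S[z_i^{-1}:i\notin I]$ and $\mathrm{cone}(I)=\sum_{i\in I}\mathbb R_{\ge0}v_i$. Let $K$ be a nonempty family of such subsets, closed under taking subsets, and put
$$Y=\bigcup_{I\in K}[\operatorname{Spec}S_I/G]=[(\mathbb A^n\setminus Z)/G].$$

For $\gamma\in\mathbb R^n$ and $x\in V$ define
$$\ell_i(x)=\langle x,v_i\rangle+\gamma_i,\qquad a(x)=(\lceil\ell_i(x)\rceil)_i,\qquad I(x)=\{i:\ell_i(x)\in\mathbb Z\}.$$
The set $I(x)$ and the class $\theta(x)\in\mathbb Z^n/M$ of $a(x)$ depend only on $p(x)$. Shende's Lagrangian $\Lambda_{Z,M,\gamma}$ is
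$$\Lambda_\gamma=\{(x,-\xi):\xi\in\mathrm{cone}(I\cap I(x))\text{ for some }I\in K\}\subset T\times N_{\mathbb R}=T^*T .$$
His equivalence [Sh, Prop. 9], followed by restriction to the fibre $\gamma+T\subset\mathbb R^n/M$, gives a functor
$$\Phi_\gamma:\mathrm{QCoh}(Y)\to \mathrm{Sh}_{\Lambda_\gamma}(T).$$
We construct it directly in §3, normalized so that
$$(\Phi_\gamma F)_x=\mathrm{Hom}(\mathcal O_Y(-\theta(x)),F).\tag{1}$$

Fans are finite and rational. Unless stated otherwise, their cones may share a nonzero linear subspace. We say that $K$ is **of fan type** if there is a fan $\Sigma$ such that, with
$$I_\sigma=\{i:\{i\}\in K,\ v_i\in\sigma\},$$
we have $\sigma=\mathrm{cone}(I_\sigma)$ for all $\sigma\in\Sigma$, and $K$ consists of the subsets of the $I_\sigma$. There is then a good moduli space $q:Y\to X$, where $X$ is the toric variety of $\Sigma$. This includes the Cox construction for non-simplicial fans. It also allows $v_i$ that are repeated, imprimitive, or interior to a cone.

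### Previous results

* Shende [Sh, Thm. 14] proved that $\Phi_\gamma$ is an equivalence for simplicial fans. He noted that the target depends on $\gamma$ otherwise, and asked what is mirror to forming the coarse moduli space.
* Kuwagaki [Ku] completed the programme of Bondal [Bo] and Fang–Liu–Treumann–Zaslow [FLTZ]. Over $\mathbb C$ he identified $\mathrm{IndCoh}$ with sheaves microsupported in the FLTZ skeleton. His theorem covers all toric varieties, and toric stacks whose two defining fans are combinatorially equivalent. It excludes non-simplicial Cox stacks.
* Sun [Su] treated arbitrary diagonalizable quotients in characteristic zero. As in [Sh, Prop. 9], the sheaves live on a manifold of the dimension of the space being divided, here $n$ rather than $d$. Bai–Hu [BH] treated smooth projective fans over the sphere spectrum.
* Zhou [Z2] and Huang–Zhou [HZ] built skeleta for prescribed GIT windows, for one-dimensional tori and for quasi-symmetric representations.
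* For $Z=\emptyset$ and $\gamma=0$, the algebra in Theorem A below is that of the Bondal–Thomsen collection. Favero–Huang [FH1] related it to constructible sheaves, and it describes the Cox category of [B+]. We do not claim this case as new.

### New results

Let $\Theta_\gamma=\{\theta(x):x\in T\}$. This finite set consists of the characters whose image in $\mathbb R^n/M_{\mathbb R}$ lies in the image of $\gamma+[0,1)^n$. Put $\mathcal E_\gamma=\bigoplus_{\theta\in\Theta_\gamma}\mathcal O_Y(-\theta)$. The **window** $\mathcal W_\gamma\subset\mathrm{QCoh}(Y)$ is the localizing subcategory generated by $\mathcal E_\gamma$. For $K$ of fan type, put $\mathcal A_\gamma=q_*\mathcal End(\mathcal E_\gamma)$, and let $\mathrm{QCoh}(X,\mathcal A_\gamma)$ be the category of quasi-coherent right $\mathcal A_\gamma$-modules.

**Theorem A.** *Let $K$ be of fan type and let $\gamma$ be arbitrary.*

1. *$\Phi_\gamma$ restricts to an equivalence $\mathcal W_\gamma\to\mathrm{Sh}_{\Lambda_\gamma}(T)$, whose inverse is left adjoint to $\Phi_\gamma$.*
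2. *There is an equivalence $\kappa:\mathrm{QCoh}(X,\mathcal A_\gamma)\to\mathrm{Sh}_{\Lambda_\gamma}(T)$ with $\Phi_\gamma\simeq\kappa\circ q_*\mathcal Hom(\mathcal E_\gamma,-)$.*
3. *Suppose $k$ is Noetherian of finite global dimension $g$. Then $\mathcal A_\gamma$ is coherent and has global dimension at most $d+g$ on each affine toric chart. Moreover $\kappa$ identifies $D^b\mathrm{coh}(X,\mathcal A_\gamma)$ with the compact objects.*

For the usual Cox construction over a field, $\mathcal A_\gamma$ is the sheaf of ordinary endomorphisms of the reflexive sheaf $\bigoplus_\theta\mathcal O_X(-\theta)$. So every member of Shende's family is mirror to a noncommutative resolution of $X$. No projectivity is needed. For such resolutions of affine toric varieties, see [ŠV, FMS].

**Theorem B.** *For arbitrary $K$ the following are equivalent.*

1. *$\Phi_\gamma$ is fully faithful for some $\gamma$.*
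2. *$\Phi_\gamma$ is an equivalence for every $\gamma$.*
3. *For each $I\in K$ the vectors $(v_i)_{i\in I}$ are linearly independent, and the cones $\mathrm{cone}(I)$, $I\in K$, have pairwise disjoint relative interiors.*

For the third theorem, let $\Sigma$ be a fan of strictly convex cones and put $T_\sigma=p(\sigma^\perp)$. A **system of weights** $P$ assigns to each $\sigma$ a nonempty finite union $P_\sigma\subset T$ of cosets of $T_\sigma$, such that $P_\tau=P_\sigma+T_\tau$ for each face $\tau$ of $\sigma$. Put
$$L_P=\bigcup_{\sigma\in\Sigma}P_\sigma\times(-\sigma).$$

Let $\mathcal P_\sigma$ be the category with objects $P_\sigma$ whose morphisms $x\to y$ are the vectors $w\in\sigma^\vee$ with $x+p(w)=y$. It has finitely many isomorphism classes. Each $u\in\sigma^\vee\cap M$ gives an endomorphism $\chi^u$ of its identity functor. If $\tau=\sigma\cap u^\perp$, then $\tau^\vee=\sigma^\vee-\mathbb Nu$, so inverting $\chi^u$ gives a category equivalent to $\mathcal P_\tau$.

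A **coherent parabolic sheaf** is a family of functors $F_\sigma$ from $\mathcal P_\sigma$ to $k$-modules, with compatible isomorphisms $F_\sigma[\chi^{-u}]\cong F_\tau|_{\mathcal P_\sigma}$, such that each $F_\sigma(x)$ is finitely generated over $k[\sigma^\vee\cap M]$ (compare [Tal]). These form an abelian category $\mathrm{coh}(X,P)$.

**Theorem C.** *Let $k$ be Noetherian of finite global dimension. For every system of weights,*
$$\mathrm{Sh}_{L_P}(T)\simeq\operatorname{Ind}D^b\mathrm{coh}(X,P).$$

For $P_\sigma=T_\sigma$ we have $\mathrm{coh}(X,P)=\mathrm{coh}(X)$, and $L_P$ is the FLTZ skeleton $L_\Sigma$. If $P_\sigma$ is a subgroup, write $P_\sigma=T_\sigma\times M'/M$ for a lattice $M'\supset M$. Functors on $\mathcal P_\sigma$ are then $M'/M$-graded $k[\sigma^\vee\cap M']$-modules. These are the sheaves on the charts of Kuwagaki's stacks. Thus his equivalence is the case where $k=\mathbb C$ and the $P_\sigma$ are subgroups. Theorem C also covers, for example, every finite union of translates of $L_\Sigma$, over any field or over $\mathbb Z$.

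**Corollary D.** *Let $k$ be as in Theorem C, and let $K$ be of fan type with strictly convex cones. Let $\lambda$ be the left adjoint ("stop removal") of the inclusion $\mathrm{Sh}_{L_\Sigma}(T)\subset\mathrm{Sh}_{\Lambda_0}(T)$. Under Theorem C, the restriction of $\lambda\circ\Phi_0$ to $D^b\mathrm{coh}(Y)$ is $q_*:D^b\mathrm{coh}(Y)\to D^b\mathrm{coh}(X)$.*

This answers Shende's question for every fan. For Deligne–Mumford stacks, compare [TWZ, §7] and [Su].

The proofs use several earlier ideas. The rounding map $a$ is Bondal's [Bo]. Objects corepresenting stalks are used as in [Z1, FH2]. Convolution with cones comes from Tamarkin [Tam] and was used for gluing in [Ku]. No earlier mirror theorem is assumed. We do not treat ring spectra, so [BH] is not subsumed.

## 2. Microlocal tools

We use the following results of [KS], in their standard extension to unbounded complexes [RS, JT]. For a sheaf $H$ on $T$, write $\tilde H=p^*H$.

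**(M1)** For $\Lambda$ closed and conic, $\mathrm{Sh}_\Lambda$ is closed under limits and colimits. The microsupport of the constant sheaf on an open convex polyhedron consists of its outward normal cones. For a closed convex polyhedron it consists of the inward normal cones.

**(M2)** Let $\varphi$ be $C^1$ and proper on the support of $H$, and let $s<t\le\infty$. If $d\varphi(y)\notin SS(H)$ whenever $s\le\varphi(y)<t$, then $\Gamma(\{\varphi<t\},H)\simeq\Gamma(\{\varphi<s\},H)$. [KS, 5.4.19]

**(M3)** If $SS(H)\subset V\times\Xi$ and $SS(H')\subset V\times\Xi'$, with $\Xi,\Xi'$ closed and conic, then
$$SS(H\otimes H')\subset V\times\overline{\Xi+\Xi'},\qquad SS(\mathcal Hom(H',H))\subset V\times\overline{\Xi-\Xi'}.$$
[KS, 6.4.5]

**(M4)** For convolution $\star$ on the compact group $T$, every point of $SS(H\star H')$ has the form $(x+y,\eta)$ with $(x,\eta)\in SS(H)$ and $(y,\eta)\in SS(H')$. [KS, 5.4.1, 5.4.4]

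**(M5)** If $\sigma$ is a closed convex cone and $SS(H)\subset V\times(-\sigma)$, then $\Gamma(U+\sigma^\vee,H)\simeq\Gamma(U,H)$ for convex open $U$. [KS, 3.5.3, 5.2.3]

**(M6)** The Fourier–Sato transform is an equivalence between conic sheaves on dual vector spaces. It acts on microsupports by $(x,\eta)\mapsto(\eta,-x)$. For a nonempty relatively open convex polyhedral cone $\Omega$, it sends $k_\Omega$ to $k_{-\Omega^\vee}[-\dim\Omega]$. [KS, §3.7, 5.5.5]

We also use one fact from [GPS, §4, Cor. 4.22].

**(M7)** Let $L\subset\Lambda$ be closed conic subanalytic Lagrangians containing the zero section. Then $\mathrm{Sh}_L$ is the right orthogonal of a set of compact objects of $\mathrm{Sh}_\Lambda$, namely those corepresenting microstalks on $\Lambda\setminus L$.

Fix a fan $\Sigma$. Call a closed conic set $\Lambda\subset T\times(-|\Sigma|)$ **adapted** if, whenever $(x,-\xi)\in\Lambda$ and $\xi$ is in the relative interior of $\tau\in\Sigma$, we have $(x+T_\tau)\times\{-\xi\}\subset\Lambda$. Write $\Lambda|_\sigma=\Lambda\cap(T\times(-\sigma))$.

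**Lemma 1.** *If $\Lambda$ is adapted, every $H\in\mathrm{Sh}_\Lambda(T)$ is obtained by finitely many shifts and cones from objects of the categories $\mathrm{Sh}_{\Lambda|_\sigma}(T)$, $\sigma\in\Sigma$.*

*Proof.* The set $|\Sigma|$ is stratified by the relative interiors $\sigma^\circ$. Its complement is a finite union of open convex polyhedral cones. By Mayer–Vietoris, $k_{N_{\mathbb R}}$ is finitely built from the $k_{\sigma^\circ}$ and from sheaves $k_\Omega$, with $\Omega$ a nonempty open convex polyhedral cone disjoint from $|\Sigma|$.

Apply (M6), then $p_!$, then $H\star-$. The transform of $k_{N_{\mathbb R}}$ is a shifted skyscraper at $0$. Hence $H$ is finitely built from the sheaves $H\star p_!k_{-\sigma^\vee}$ and $H\star p_!k_{-\Omega^\vee}$. By (M1),
$$SS(p_!k_{-\sigma^\vee})\subset\bigcup_{\tau\le\sigma}T_\tau\times(-\tau).\tag{2}$$
So (M4) and adaptedness give $H\star p_!k_{-\sigma^\vee}\in\mathrm{Sh}_{\Lambda|_\sigma}(T)$.

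It remains to show that $H\star p_!k_{-\Omega^\vee}=0$. Its stalk at $p(x)$ is $\Gamma_c(V,H')$, where $H'=\tilde H\otimes k_{x+\Omega^\vee}$. By (M3), the covectors in $SS(H')$ lie in the closure of $-|\Sigma|+\overline\Omega$. This set misses the open set $-\Omega$, because $\Omega+\overline\Omega=\Omega$ misses $|\Sigma|$.

Choose $\xi\in\Omega$. As a function on $x+\Omega^\vee$ it is proper and bounded below. By (M2) with $\varphi=-\xi$, we have $\Gamma_{\{\xi\le s\}}(V,H')=0$ for every $s$. The colimit over $s$ is $\Gamma_c(V,H')$. ∎

## 3. The functor Φ

Fix $\gamma$ and drop it from the notation. Topologize the poset $\mathbb Z^n$ so that the upward closed sets are open. Then $a:V\to\mathbb Z^n$ is continuous and $M$-equivariant.

A graded $S$-module $F$ gives an $M$-equivariant sheaf on $\mathbb Z^n$. Its stalk at $b$ is the graded piece $F_{[b]}$, and the map for $b\le b'$ is multiplication by $z^{b'-b}$. Pull this sheaf back by $a$ and descend to $T$. The resulting functor $\Phi$ is exact and preserves sums, so it gives a colimit-preserving functor on derived categories.

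For $F\in\mathrm{QCoh}(Y)$ set $\Phi F=\Phi(R\Gamma(\mathbb A^n\setminus Z,F))$. This preserves colimits and satisfies (1). We regard graded $S_I$-modules as objects of $\mathrm{QCoh}(Y)$ by pushforward.

For $b\in\mathbb Z^n$ put
$$U_{b,I}=\{x:\ell_i(x)>b_i-1\ \ \forall i\in I\},\qquad C_{b,I}=\{x:a_i(x)=b_i\ \ \forall i\in I\},$$
and let $\bar S_I=S_I/(z_i:i\in I)$. The Laurent monomials of degree $\theta(x)-[b]$ are the $z^{a(x+m)-b}$ for $m\in M$. Therefore
$$\Phi(S_I(-b))=p_!k_{U_{b,I}},\qquad\Phi(\bar S_I(-b))=p_!k_{C_{b,I}}.\tag{3}$$

By (M1) the first sheaf has microsupport in
$$\Lambda_I=\{(x,-\xi):\xi\in\mathrm{cone}(I\cap I(x))\}.$$
The modules $S_I(-b)$ generate all complexes of graded $S_I$-modules under shifts and colimits. So $\Phi$ sends all such complexes into $\mathrm{Sh}_{\Lambda_I}(T)$. The finite Čech resolution then shows that $\Phi$ sends $\mathrm{QCoh}(Y)$ into $\mathrm{Sh}_\Lambda(T)$.

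**Lemma 2.** *For $H\in\mathrm{Sh}_{\Lambda_I}(T)$ and $x\in V$, the map*
$$\mathrm{Hom}(\Phi(S_I(-a(x))),H)=\Gamma(U_{a(x),I},\tilde H)\to\tilde H_x$$
*is an isomorphism.*

*Proof.* Let $y\in U=U_{a(x),I}$ and $i\in I\cap I(y)$. Then $\ell_i(y)$ is an integer greater than $a_i(x)-1$, so $\ell_i(y)\ge\ell_i(x)$. Hence every $(y,\eta)\in SS(\tilde H)$ with $y\in U$ satisfies $\langle y-x,\eta\rangle\le0$.

Let $U'\subset U$ be a bounded convex open neighbourhood of $x$ with smooth boundary. Let $\varphi$ be the square of its gauge function centred at $x$, so $U'=\{\varphi<1\}$. For $y\ne x$ we have $\langle y-x,d\varphi(y)\rangle=2\varphi(y)>0$. By (M2), $\Gamma(U',\tilde H)\simeq\tilde H_x$. Now exhaust $U$ by an increasing sequence of such sets and take the limit. ∎

## 4. Proof of Theorem A

Let $K$ be of fan type. Abbreviate the subscript $I_\sigma$ to $\sigma$. The degree zero part of $S_\sigma$ is $R_\sigma=k[\sigma^\vee\cap M]$. If $\tau=\sigma\cap u^\perp$ with $u\in\sigma^\vee\cap M$, then $S_\tau=S_\sigma[\chi^{-u}]$, where $\chi^u=\prod z_i^{\langle u,v_i\rangle}$. For $F\in\mathrm{QCoh}(Y)$, let $F_\sigma$ be its complex of sections over $\operatorname{Spec}S_\sigma$.

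Suppose $\xi=\sum_{j\in J}t_jv_j$ with all $t_j>0$ and $J\subset I_\rho$. The cone $\tau$ containing $\xi$ in its relative interior is a face of $\rho$, so $J\subset I_\tau$. It follows that $\Lambda$ is adapted and that $\Lambda|_\sigma=\Lambda_\sigma$.

**Lemma 3.** *For $F\in\mathrm{QCoh}(Y)$ and $H\in\mathrm{Sh}_{\Lambda_\sigma}(T)$, the map $\mathrm{Hom}(\Phi F_\sigma,H)\to\mathrm{Hom}(\Phi F,H)$ is an isomorphism.*

*Proof.* The class of $F$ for which this holds is closed under shifts and colimits. By the Čech resolution we may take $F=S_\rho(-b)$. Then $F_\sigma=S_\tau(-b)$ with $\tau=\rho\cap\sigma$. By (3), the map is the restriction $\Gamma(U_{b,\tau},\tilde H)\to\Gamma(U_{b,\rho},\tilde H)$. By (M5) it suffices to show
$$U_{b,\rho}+\sigma^\vee=U_{b,\tau}.$$

The inclusion $\subset$ holds because $\sigma^\vee\subset\tau^\vee$. For the converse, the separation lemma [CLS, 1.2.13] gives $u\in\rho^\vee\cap(-\sigma^\vee)$ with $\rho\cap u^\perp=\tau$. Then $\langle u,v_i\rangle$ is zero for $i\in I_\tau$ and positive for $i\in I_\rho\setminus I_\tau$. So if $x\in U_{b,\tau}$, then $x+tu\in U_{b,\rho}$ for large $t$, while $-tu\in\sigma^\vee$. ∎

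**Proof of part 1.** Put $\Pi_x=\Phi(\mathcal O_Y(-\theta(x)))$. By (1), its stalk at $x$ is $R\Gamma(Y,\mathcal O_Y)$. Evaluation at $1$ gives a natural map
$$\mathrm{Hom}(\Pi_x,H)\to H_x.\tag{4}$$
By Lemmas 3 and 2, this is an isomorphism for $H\in\mathrm{Sh}_{\Lambda_\sigma}(T)$. By Lemma 1 it is an isomorphism for all $H\in\mathrm{Sh}_\Lambda(T)$. Stalks preserve sums and detect zero objects, so the $\Pi_x$ are compact generators of $\mathrm{Sh}_\Lambda(T)$.

Comparing (4) with (1) shows that
$$\mathrm{Hom}(F',F)\to\mathrm{Hom}(\Phi F',\Phi F)$$
is an isomorphism for $F'=\mathcal O_Y(-\theta(x))$ and all $F$. It is therefore an isomorphism for all $F'\in\mathcal W$ and all $F$. So $\Phi|_{\mathcal W}$ is fully faithful. Its image is localizing and contains the $\Pi_x$, so it is an equivalence. The displayed isomorphism is the required adjunction.

**Proof of part 2.** Put $E_\sigma=\bigoplus_{\theta\in\Theta}S_\sigma(-\theta)$. Let $A_\sigma$ be its ring of degree zero endomorphisms, with idempotents $e_\theta$. By Zariski descent, $\mathrm{QCoh}(X,\mathcal A)=\lim_\sigma D(A_\sigma)$. The functor $\Psi=q_*\mathcal Hom(\mathcal E,-)$ is given on charts by
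$$(\Psi F)_\sigma=\bigoplus_{\theta\in\Theta}(F_\sigma)_\theta.$$
Since $E_\sigma$ is finitely generated and projective, each of these functors has the fully faithful left adjoint $-\otimes^L_{A_\sigma}E_\sigma$. The adjunctions commute with inverting the central elements $\chi^u$. So they glue to a fully faithful left adjoint $\Psi^L$.

We have $\Psi F=0$ if and only if $\Phi F_\sigma=0$ for all $\sigma$. This implies $\Phi F=0$ by the Čech resolution. The converse follows from Lemma 3 with $H=\Phi F_\sigma$. Thus $\ker\Psi=\ker\Phi$.

The image of a fully faithful left adjoint is the left orthogonal of the kernel of its right adjoint. Hence $\Psi^L$ has image $\mathcal W$, and $\kappa=\Phi\Psi^L$ is an equivalence. The cone of $\Psi^L\Psi F\to F$ lies in the common kernel, so $\kappa\Psi\simeq\Phi$.

Applying this result to the fan of faces of $\sigma$ gives
$$\kappa_\sigma:D(A_\sigma)\simeq\mathrm{Sh}_{\Lambda_\sigma}(T),\qquad(\kappa_\sigma B)_x=Be_{\theta(x)}.\tag{5}$$
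By Lemma 3, for $B\in\mathrm{QCoh}(X,\mathcal A)$ and $H\in\mathrm{Sh}_{\Lambda_\sigma}(T)$,
$$\mathrm{Hom}(\kappa B,H)=\mathrm{Hom}(\kappa_\sigma B_\sigma,H).\tag{6}$$
In particular, for $\tau\le\sigma$ the inclusion $\mathrm{Sh}_{\Lambda_\tau}\subset\mathrm{Sh}_{\Lambda_\sigma}$ corresponds to restriction of scalars $D(A_\tau)\subset D(A_\sigma)$.

**Proof of part 3.** Each graded piece of $S_\sigma$ is a finite $R_\sigma$-module, by Gordan's lemma. So $A_\sigma$ is finite over the Noetherian ring $R_\sigma$.

Choose a finite triangulation of $T$ compatible with the loci $\ell_i\in\mathbb Z$. By (5) and the construction of $\Phi$, the functor $\kappa_\sigma$ sends modules to sheaves in degree zero that are constant on the open simplices. Let $H,H'$ be two such sheaves. The bar resolution over the poset of simplices resolves $H$, in length at most $d$, by finite sums of sheaves $W_O$. Here $W$ is a $k$-module and $O$ is the open star of a simplex $s$. We have $\mathrm{Hom}(W_O,H')=\mathrm{Hom}_k(W,H'_s)$. Hence $\mathrm{Ext}^j(H,H')=0$ for $j>d+g$, which bounds the global dimension of $A_\sigma$.

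An object of $\mathrm{QCoh}(X,\mathcal A)$ is compact exactly when it is compact on each chart. Indeed, the limit over charts is finite, and restriction to a chart has a colimit-preserving right adjoint. By the bound just proved, the compact objects are the bounded complexes with coherent cohomology. Since $X$ is Noetherian and separated, these form $D^b\mathrm{coh}(X,\mathcal A)$. ∎

## 5. Proof of Theorem B

**3 ⇒ 2.** Under condition 3, $K$ is of fan type for the fan $\{\mathrm{cone}(I):I\in K\}$. For $I\in K$ the map $(\ell_i)_{i\in I}:V\to\mathbb R^I$ is surjective. Up to isomorphism, $S_I(-b)$ depends only on $(b_i)_{i\in I}$. So every $S_I(-b)$ is isomorphic to some $S_I(-a(x))$. Hence $\ker\Phi=\ker\Psi=0$, and $\Phi$ is an equivalence by Theorem A.

**2 ⇒ 1** is clear.

**1 ⇒ 3.** Suppose $(v_i)_{i\in I}$ is dependent for some $I\in K$. The image of $V$ in $\mathbb R^I$ is then a proper affine subspace, so $C_{b,I}=\emptyset$ for some $b$. By (3), $\Phi$ kills the nonzero object $\bar S_I(-b)$, a contradiction.

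Now suppose that $I\neq J$ in $K$ have cones whose relative interiors meet. We may assume $I\not\subset J$. There are positive integers with $\sum_I s_iv_i=\sum_Jt_jv_j$.

Let $F'$ be the quotient of $k[z_1^{\pm1},\dots,z_n^{\pm1}]$ by the span of the monomials $z^c$ having $c_j>0$ for some $j\in J$. This is a graded $S_J$-module. As in (3), $\Phi F'=p_!k_Q$, where $Q=\{x:\ell_j(x)\le0\ \forall j\in J\}$. The set $Q$ is nonempty by linear independence. For $i\in I\setminus J$, the variable $z_i$ kills $\bar S_I$ and is invertible in $S_J$. Therefore
$$\mathrm{Hom}_Y(\bar S_I(-b),F')=0\quad\text{for all }b.$$

The function $\sum_I s_i\ell_i$ is bounded above on $Q$. So among the $b$ with $U_{b,I}\cap Q\ne\emptyset$ we can choose one maximizing the integer $\sum_I s_ib_i$. The open set $U_{b,I}\setminus C_{b,I}$ is the union of the sets $U_{b',I}$, where $b'$ is obtained from $b$ by raising one coordinate in $I$ by one. By maximality it misses $Q$. Hence
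$$\mathrm{Hom}(k_{C_{b,I}},k_Q)=\mathrm{Hom}(k_{U_{b,I}},k_Q)=\Gamma(U_{b,I}\cap Q,k)=k.$$
This is a direct summand of $\mathrm{Hom}(k_{C_{b,I}},p^*p_!k_Q)=\mathrm{Hom}(\Phi\bar S_I(-b),\Phi F')$. So $\Phi$ is not fully faithful. ∎

## 6. Proof of Theorem C and Corollary D

We embed $L_P$ in one of Shende's Lagrangians and identify the kernel of stop removal.

For each ray $\rho$ of $\Sigma$ and each coset in $P_\rho$, introduce an index $i$. Let $v_i$ be the primitive generator of $\rho$, and choose $\gamma_i$ so that the coset is $\{\ell_i\in\mathbb Z\}$. Let $K$ consist of the sets of these indices whose vectors lie in a common cone. If the $v_i$ do not span, add further indices belonging to no member of $K$. Since $P_\sigma\subset P_\rho$ for every ray $\rho$ of $\sigma$, we have $L_P\subset\Lambda$.

The rest of the proof applies to any data of fan type, with fan $\Sigma$, such that $L_P\subset\Lambda$.

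### 6.1. The algebraic quotient

Let $x,y\in p^{-1}(P_\sigma)$. We claim that
$$y-x\in\sigma^\vee\iff a_i(x)\le a_i(y)\ \text{ for all }i\in I_\sigma.\tag{7}$$
The forward implication is clear. Conversely, $L_P\subset\Lambda$ gives $\sigma=\mathrm{cone}(I_\sigma\cap I(y))$. For $i\in I_\sigma\cap I(y)$ we have $\ell_i(x)\le a_i(x)\le a_i(y)=\ell_i(y)$. This proves (7).

Right $A_\sigma$-modules are the linear functors on the category with objects $\Theta$ and morphisms $(S_\sigma)_{\theta'-\theta}$ from $\theta$ to $\theta'$. The linearization $k\mathcal P_\sigma$ maps to this category by
$$x\mapsto\theta(x),\qquad w\mapsto z^{a(x+w)-a(x)}.$$
By (7) this functor is bijective on monomial bases of morphisms, so it is fully faithful.

Restriction along it is exact, and left Kan extension is a fully faithful left adjoint. Both preserve finite generation and commute with inverting the $\chi^u$. They glue to an exact functor
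$$\mathrm{res}:\mathrm{coh}(X,\mathcal A)\to\mathrm{coh}(X,P)$$
with a fully faithful left adjoint. Such a functor is a Serre quotient.

For a Serre subcategory $\mathcal C$ of an abelian category $\mathcal B$, one has $D^b(\mathcal B)/D^b_{\mathcal C}(\mathcal B)\simeq D^b(\mathcal B/\mathcal C)$ [Mi, Thm. 3.2]. Therefore
$$D^b\mathrm{coh}(X,\mathcal A)/\mathcal K\simeq D^b\mathrm{coh}(X,P),\tag{8}$$
where $\mathcal K$ consists of the $B$ with $B_\sigma e_{\theta(x)}=0$ for all $\sigma$ and all $x\in P_\sigma$. We will prove
$$\mathrm{Sh}_{L_P}(T)=(\kappa\mathcal K)^\perp\quad\text{inside }\mathrm{Sh}_\Lambda(T).\tag{9}$$

### 6.2. A vanishing lemma

Note that $L_P$ is adapted and that $L_P|_\sigma=\bigcup_{\tau\le\sigma}P_\tau\times(-\tau)\subset\Lambda_\sigma$.

**Lemma 4.** *Suppose $C=C_{b,\sigma}$ is disjoint from $p^{-1}(P_\sigma)$. Then $\mathrm{Hom}(p_!k_C,H)=0$ for all $H\in\mathrm{Sh}_{L_P|_\sigma}(T)$.*

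*Proof.* The case $\sigma=0$ is vacuous. We must show that $\mathcal H=\mathcal Hom(k_C,\tilde H)$ has zero derived global sections.

By (5), $H$ is the image under $\Phi$ of a complex of $S_\sigma$-modules. So $\tilde H$ is pulled back along $(a_i)_{i\in I_\sigma}$. In particular it descends to $V/\sigma^\perp$, and near each point it agrees with a sheaf that is conic about that point.

Pullback from $V/\sigma^\perp$ is fully faithful, so we may replace $V$ by this quotient. Now $\sigma$ has nonempty interior $\Omega$ and $C$ is bounded. The image $\tilde P$ of $p^{-1}(P_\sigma)$ is closed, discrete and disjoint from $C$.

Call a sheaf *negligible* if its microsupport misses $V\times(-\Omega)$. This is a local condition, stable under cones. We have $SS(k_C)\subset V\times(-\sigma)$ by §3, and the complement of $-\Omega$ is closed and stable under adding $\sigma$. So by (M3), $\mathcal Hom(k_C,-)$ preserves negligible sheaves. Since $\tilde H$ is negligible away from $\tilde P$, so is $\mathcal H$.

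Let $y\in\tilde P$, taken as the origin, and let $H'$ be the conic sheaf agreeing with $\tilde H$ near $y$. The part of $SS(H')$ with covector in $-\Omega$ lies over $y$. By (M6), the Fourier–Sato transform $\hat H'$ has microsupport in the zero section over the convex set $-\Omega$. So it is constant there, say with value $W$. Consider the maps
$$\hat H'\longleftarrow W_{-\Omega}\longrightarrow W_{V^*}.$$
Both cones vanish on $-\Omega$. Transforming back, we connect $H'$ to a skyscraper at $y$ by two maps with negligible cones. The functor $\mathcal Hom(k_C,-)$ kills that skyscraper, because $y\notin C$. Hence $\mathcal H$ is negligible near $y$ as well.

Thus $\mathcal H$ is negligible everywhere, and it has compact support. Take $\xi\in\Omega$ and apply (M2) with $\varphi=-\xi$, $t=\infty$ and $s\ll0$. This gives $\Gamma(V,\mathcal H)=0$. ∎

**Lemma 5.** *Let $B$ be an $A_\sigma$-module with $Be_{\theta(x)}=0$ for all $x\in P_\sigma$. Then $\mathrm{Hom}(\kappa_\sigma B,H)=0$ for all $H\in\mathrm{Sh}_{L_P|_\sigma}(T)$.*

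*Proof.* Identify complexes of modules with sheaves by (5), and use induction on $\dim\sigma$. For $\sigma=0$ we have $P_\sigma=T$, so $B=0$.

*Step 1: localizations.* Let $\tau=\sigma\cap u^\perp$ be a proper face. The right adjoint of $D(A_\tau)\subset D(A_\sigma)$ sends $H$ to
$$H'=\lim(\cdots\xrightarrow{\chi^u}H\xrightarrow{\chi^u}H).$$
By (M1), $SS(H')\subset L_P|_\sigma\cap\Lambda_\tau=L_P|_\tau$. The module $B[\chi^{-u}]$ satisfies the hypothesis for $\tau$, since each object of $\mathcal P_\tau$ is isomorphic to one in $P_\sigma$. By induction,
$$\mathrm{Hom}(B[\chi^{-u}],H)=\mathrm{Hom}(B[\chi^{-u}],H')=0.$$

*Step 2: reduction to the closed orbit.* Let $\mathfrak m\subset R_\sigma$ be the ideal spanned by the $\chi^u$ with $u\notin\sigma^\perp$. Use the Čech complex on finitely many monomial generators of $\mathfrak m$. It shows that the cone of $R\Gamma_{\mathfrak m}B\to B$ is finitely built from the modules of Step 1. The finitely many nonzero cohomology modules of $R\Gamma_{\mathfrak m}B$ satisfy the hypothesis. So we may assume that each element of $B$ is killed by a power of $\mathfrak m$.

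Grade $A_\sigma$ by total degree in the variables $z_i$, $i\in I_\sigma$, and let $\mathfrak n$ be its positive part. The quotient $A_\sigma/\mathfrak mA_\sigma$ is finite over $R_\sigma/\mathfrak m$, which lies in degree zero. Hence some power of $\mathfrak n$ lies in $\mathfrak mA_\sigma$. So $B$ is the increasing union of its submodules killed by powers of $\mathfrak n$. The desired vanishing is stable under extensions and colimits, so we may assume $B\mathfrak n=0$.

*Step 3: the closed orbit.* The ring $A_\sigma/\mathfrak n$ is the ring of degree zero endomorphisms of $\bigoplus_\theta\bar S_\sigma(-\theta)$. The ring $\bar S_\sigma$ is a Laurent polynomial ring. Each of its nonzero graded pieces is generated by a unit over its degree zero part $k[\sigma^\perp\cap M]$. So $A_\sigma/\mathfrak n$ is a product of matrix algebras over $k[\sigma^\perp\cap M]$.

The module $B$ involves only those factors that contain no $e_{\theta(x)}$ with $x\in P_\sigma$. Since $k[\sigma^\perp\cap M]$ has finite global dimension, $B$ has a finite resolution by summands of direct sums of the row modules of these factors.

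Each such row module is $\Psi(\bar S_\sigma(-b))$ for some $b$. By (3) it corresponds to $p_!k_{C_{b,\sigma}}$. Its stalks on $P_\sigma$ vanish, so $C_{b,\sigma}$ misses $p^{-1}(P_\sigma)$. Lemma 4 finishes the proof. ∎

### 6.3. Proof of (9)

Let $B\in\mathcal K$ and $H\in\mathrm{Sh}_{L_P}(T)$. To show $\mathrm{Hom}(\kappa B,H)=0$, we may assume $H\in\mathrm{Sh}_{L_P|_\sigma}(T)$ by Lemma 1. By (6) we may replace $B$ by $B_\sigma$. This complex is bounded, and Lemma 5 applies to each of its cohomology modules. This proves the inclusion $\subset$.

For the other inclusion, let $B$ be compact with $\kappa B$ left orthogonal to $\mathrm{Sh}_{L_P}(T)$. By (M7) it suffices to show that $B\in\mathcal K$.

Fix $\sigma$, a point $x\in p^{-1}(P_\sigma)$ and a complex $W$ of $k$-modules. Put $Q=x-\sigma^\vee$ and $H=p_*W_Q$. Locally $H$ is a product of translates of $W_Q$. So, as in (2), (M1) gives $H\in\mathrm{Sh}_{L_P|_\sigma}(T)$.

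For $H'\in\mathrm{Sh}_{\Lambda_\sigma}(T)$, taking the stalk at $x$ gives a map
$$\mathrm{Hom}(H',H)=\mathrm{Hom}(\tilde H',W_Q)\to\mathrm{Hom}_k(\tilde H'_x,W).$$
We claim it is an isomorphism. Both sides turn colimits into limits. By (3) and (5), it therefore suffices to check the claim with $\tilde H'$ replaced by $k_U$, where $U=U_{b,\sigma}$. Since $U+\sigma^\vee=U$, the convex set $U\cap Q$ is nonempty exactly when $x\in U$. Both sides are $W$ in that case and zero otherwise.

By (6) we conclude that
$$0=\mathrm{Hom}(\kappa B,H)=\mathrm{Hom}_k(B_\sigma e_{\theta(x)},W)$$
for every $W$. So $B_\sigma e_{\theta(x)}=0$, and $B\in\mathcal K$. This proves (9).

### 6.4. Conclusion

By Theorem A, $\mathrm{Sh}_\Lambda(T)\simeq\operatorname{Ind}D^b\mathrm{coh}(X,\mathcal A)$. For a thick subcategory $\mathcal K$ of a small stable category $\mathcal D$, the right orthogonal of $\mathcal K$ in $\operatorname{Ind}\mathcal D$ is $\operatorname{Ind}(\mathcal D/\mathcal K)$. The left adjoint of its inclusion extends the quotient functor [Ne]. So (8) and (9) prove Theorem C. They also show that stop removal corresponds to $\mathrm{res}$ on compact objects.

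For Corollary D take $\gamma=0$ and $P_\sigma=T_\sigma$. Then $L_\Sigma\subset\Lambda_0$, because $I_\sigma\subset I(x)$ for $x\in T_\sigma$. Evaluation at $0\in T$ identifies $\mathrm{coh}(X,P)$ with $\mathrm{coh}(X)$. Since $\theta(0)=0$, the functor $\mathrm{res}\circ\Psi$ takes the degree zero part on each chart. So it equals $q_*$. ∎

## 7. Complements

**Dependence on $\gamma$.** By Theorem A, $\mathrm{Sh}_{\Lambda_\gamma}(T)$ depends on $\gamma$ only through $\Theta_\gamma$. Suppose the cones are strictly convex and the $v_i$ are nonzero. Then $\mathcal W_\gamma\subset\mathcal W_{\gamma'}$ for all $\gamma'$ near $\gamma$, so $\mathrm{Sh}_{\Lambda_\gamma}(T)$ embeds fully faithfully in $\mathrm{Sh}_{\Lambda_{\gamma'}}(T)$.

To see this, take $u$ in the interior of $\sigma^\vee$. For small $\epsilon>0$, replacing $x$ by $x-\epsilon u$ preserves $a_i(x)$ and makes $\ell_i(x)$ nonintegral, for all $i\in I_\sigma$. These values $a_i(x)$ then persist under a small change of $\gamma$. There are finitely many pairs $(\sigma,\theta)$, so $\ker\Psi_{\gamma'}\subset\ker\Psi_\gamma$ for $\gamma'$ near $\gamma$. Taking left orthogonals gives the claim.

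**The conifold.** Here $Y=[\mathbb A^4/\mathbb G_m]$ with weights $(1,1,-1,-1)$. With $t=\gamma_1+\gamma_2-\gamma_3-\gamma_4$, we have $\Theta_\gamma=\mathbb Z\cap(t-2,t+2)$. The window is generated by three consecutive line bundles when $t\in\mathbb Z$, and by four otherwise. At $\gamma=0$, stop removal to the FLTZ skeleton sends a finitely generated $\mathcal A_0$-module $B$ to the coherent sheaf $Be_0$ on the conifold.

**The fan type hypothesis cannot be dropped.** Take $N=\mathbb Z$, $v_1=v_2=1$ and $K=\{\emptyset,\{1\},\{2\}\}$. Then $Y$ is the line with two origins. Adding $\{1,2\}$ to $K$ makes it of fan type and does not change $\Lambda_\gamma$. So, by §4, the objects corepresenting stalks on $\mathrm{Sh}_{\Lambda_\gamma}(T)$ have endomorphisms only in degree zero. By (1), a left adjoint of $\Phi_\gamma$ sends them to line bundles on $Y$. Since $H^1(Y,\mathcal O_Y)\neq0$, it is not fully faithful.
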